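\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}

\begin{document}

\title{Poset Ramsey numbers: two layers at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Q_n$ be the poset of all subsets of an $n$-element set, ordered by inclusion. The poset Ramsey number $R(Q_m,Q_n)$ is the smallest $N$ such that no blue/red coloring of $Q_N$ avoids both a blue induced copy of $Q_m$ and a red induced copy of $Q_n$.

Axenovich and Winter proved that $R(Q_m,Q_n)\le nm-(1-o(1))n\log m$ for $n\ge m$ and $m$ large. We give a short proof of their theorem for its full range of parameters. In place of their recursive construction, we embed pairs of adjacent layers independently of one another. This also yields the stronger bound $R(Q_m,Q_n)\le nm-\frac{5}{12}n\sqrt m+n+m$ for all $n\ge m\ge 21$.
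\end{abstract}

\section{Introduction}

A \textit{poset} is a partially ordered set, and its elements are called \textit{vertices}. An \textit{embedding} of a poset $P$ into a poset $Q$ is a map $\phi\colon P\to Q$ such that $X\le_P Y$ holds exactly when $\phi(X)\le_Q\phi(Y)$. Its image is an \textit{(induced) copy} of $P$. The subsets of a finite set $\bX$, ordered by inclusion, form the \textit{Boolean lattice} $\QQ(\bX)$ of \textit{dimension} $|\bX|$. We write $Q_n$ for any Boolean lattice of dimension $n$. The subsets of size $\ell$ make up \textit{layer} $\ell$.

Ramsey theory for posets goes back to Ne\v{s}et\v{r}il and R\"odl \cite{NR} and to Kierstead and Trotter \cite{KT}. Axenovich and Walzer \cite{AWa} defined the \textit{poset Ramsey number} $R(P,Q)$ as the smallest $N$ such that, however the vertices of $Q_N$ are colored blue and red, there is an all-blue copy of $P$ or an all-red copy of $Q$. They proved that
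$$n+m\le R(Q_m,Q_n)\le nm+n+m.$$
Lu and Thompson \cite{LT} lowered the upper bound to $n^2-n+2$ for $m=n$, and to $n(m-2+O(1/m))+m+3$ for $n\ge m\ge4$. The lower bound on $R(Q_n,Q_n)$ was raised to $2.7n-O(1)$ by Ivan and Wessels \cite{IW}, and recently to $\Omega\big((n/\log n)^{3/2}\big)$ by Gajdzica, Hodor and Micek \cite{GHM}. To our knowledge, the best upper bound so far for large $m$ and $n$ is the following.

\begin{theorem}[Axenovich and Winter \cite{AWi}]\label{thm:log}
If $n\ge m\ge 2^{25}$, then
$$R(Q_m,Q_n)\le n\Big(m-\big(1-\tfrac{2}{\sqrt{\log m}}\big)\log m\Big).$$
Furthermore, whenever $n\ge m\ge2$ and $0<\varepsilon<1$ satisfy
\begin{equation}\label{eq:eps}
\frac{n+m}{n}\cdot\frac{1}{(1-\varepsilon)\log m}+m^{-\varepsilon}\le\varepsilon,
\end{equation}
we have $R(Q_m,Q_n)\le n\big(m-(1-\varepsilon)^2\log m\big)$.
\end{theorem}

We prove both parts of Theorem \ref{thm:log} by way of a stronger bound which has a simpler proof.

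\begin{theorem}\label{thm:sqrt}
If $n\ge m\ge 21$, then $R(Q_m,Q_n)\le nm-\frac{5}{12}n\sqrt m+n+m$.
\end{theorem}

\begin{corollary}
For every $n\ge21$, $R(Q_n,Q_n)\le n^2-\frac5{12}n^{3/2}+2n$.
\end{corollary}

The bound $nm+n+m$ is obtained by reserving a block of $n$ ground elements for each layer of a blue $Q_m$. Axenovich and Winter observed that near the bottom of the host lattice, a blue vertex can be reached by adding only $t$ elements of a block, where $t$ is much smaller than $n$. They apply this recursively to about $\log m$ layers. At each vertex they account for the elements added at all of its subsets, whose number doubles from layer to layer. They then bound the total number of elements used and extend the partial embedding.

We keep their observation and remove the recursion. A vertex in layer $\ell$ has just $\ell$ subsets in layer $\ell-1$. Hence these two layers fit into one block of size $n+\ell t$, rather than two blocks of size $n$. The choices made in one block do not depend on those made in any other.

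Section \ref{sec:prelim} contains notation and the one lemma that we need. Theorem \ref{thm:sqrt} is proved in Section \ref{sec:main}, and Theorem \ref{thm:log} is deduced from it in Section \ref{sec:log}. No outside results are used. Throughout, $[N]=\{1,\dots,N\}$ and $\log$ has base $2$.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation}

For disjoint sets $S,T\subseteq[N]$, the \textit{blob} $\cB(S;T)=\{S\cup A:A\subseteq T\}$ is a copy of $Q_{|T|}$ in $\QQ([N])$. Given $m$ and $n$, call a blue/red coloring of $\QQ([N])$ \textit{free} if it has no blue copy of $Q_m$ and no red copy of $Q_n$. In a free coloring, $\cB(S;T)$ has a blue vertex if $|T|\ge n$, and a red vertex if $|T|\ge m$.

Let $\bX\subseteq[N]$. If a map $\phi\colon\QQ(\bX)\to\QQ([N])$ preserves inclusion and satisfies $\phi(X)\cap\bX=X$ for all $X\subseteq\bX$, then it is an embedding. Indeed, intersecting with $\bX$ turns $\phi(X')\subseteq\phi(X)$ into $X'\subseteq X$.

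\subsection{A blob lemma}

The next lemma is essentially Property $(\ast)$ of \cite{AWi}. Its proof is the blob argument of \cite{KT,AWa}, in the truncated form used in \cite[Lemma 1]{LT} and \cite{AWi}.

\begin{lemma}\label{lem:blob}
Consider a free coloring of $\QQ([N])$ and an integer $t$ with $0\le t\le n$. Let $S,T\subseteq[N]$ be disjoint, with $|T|=n$ and $N-|S\cup T|\ge(n-t)m$. Then $S\cup A$ is blue for some $A\subseteq T$ with $|A|\le t$.
\end{lemma}

\begin{proof}
Suppose not. Take disjoint $m$-element sets $C_{t+1},\dots,C_n$ outside $S\cup T$. For $A\subseteq T$ with $|A|\le t$, let $\phi(A)=S\cup A$, which is red. For $A\subseteq T$ with $|A|=i>t$, let $\phi(A)$ be a red vertex of
$$\cB(S\cup A\cup C_{t+1}\cup\dots\cup C_{i-1};\,C_i).$$
Then $\phi$ preserves inclusion and $\phi(A)\cap T=A$. So its image is a red copy of $Q_n$, a contradiction.
\end{proof}

\section{Upper bound on $R(Q_m,Q_n)$}\label{sec:main}

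We shall pair up the lowest $2k$ and the highest $2k$ layers of $Q_m$. The following calculation serves only to choose $k$.

\begin{proposition}\label{prop:k}
Let $m\ge21$, and let $k$ be the integer nearest to $\sqrt m/3$. Then $2\le k\le m/4$ and $2k-2k^2(3k-1)/m\ge\frac5{12}\sqrt m$.
\end{proposition}

\begin{proof}
Put $s=\sqrt m$. Since $s>9/2$ and $|3k-s|\le3/2$, we have $2\le k\le m/4$ and $3k+2s\le9k+3$. Therefore
$$2k-\frac{2k^2(3k-1)}{m}=\frac{4s}{9}-\frac{2(3k-s)^2(3k+2s)}{9m}+\frac{2k^2}{m}\ge\frac{4s}9-\frac{9k+3-4k^2}{2m}.$$
As $k\ge2$ and $ms>90$, the last fraction is at most $\frac5{2m}<\frac s{36}$. Finally, $\frac49-\frac1{36}=\frac5{12}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sqrt}]
With $k$ as in Proposition \ref{prop:k}, let
$$t=\Big\lfloor\frac{(3k-1)n}{m}\Big\rfloor,\qquad r=m+1-2k,\qquad N=m+rn+2k^2t.$$
Then $1\le t\le n$, and the proposition gives $N\le nm-\frac5{12}n\sqrt m+n+m$. Assume for a contradiction that $\QQ([N])$ has a free coloring.

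\subsection{Construction of a blue embedding}

Partition $[N]$ into a set $\bX$ of size $m$ and \textit{blocks} $\bY_1,\dots,\bY_r$, where
$$|\bY_j|=|\bY_{r+1-j}|=n+(2j-1)t\quad\text{for }1\le j\le k,$$
and all other blocks have size $n$. The sizes add up to $N$ because $1+3+\dots+(2k-1)=k^2$. Write $W_j=\bY_1\cup\dots\cup\bY_{j-1}$.

Split $\QQ(\bX)$, from bottom to top, into \textit{groups} $\cG_1,\dots,\cG_r$. The first $k$ and the last $k$ groups consist of two adjacent layers each, and the others are single layers. This accounts for all $r+2k=m+1$ layers. For each $j$ separately, we shall find sets $Y_X\subseteq\bY_j$, $X\in\cG_j$, such that
\begin{enumerate}
\item[(a)] the vertex $\phi(X)=X\cup W_j\cup Y_X$ is blue, and
\item[(b)] $Y_{X'}\subseteq Y_X$ whenever $X'\subseteq X$ and both lie in $\cG_j$.
\end{enumerate}
This is enough. Clearly $\phi(X)\cap\bX=X$. The map $\phi$ preserves inclusion within a group by (b), and between groups because $W_i\cup\bY_i\subseteq W_j$ for $i<j$. Hence its image is a blue copy of $Q_m$, although the coloring is free.

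\subsection{Choice of the sets $Y_X$}

\textbf{Case 1:} $k<j\le r-k$.
The group is a single layer, so only (a) matters. Choose any blue vertex of $\cB(X\cup W_j;\bY_j)$ as $\phi(X)$.

\medskip
\noindent\textbf{Case 2:} $j\le k$.
The group consists of layers $\ell-1$ and $\ell$, where $\ell=2j-1$, and $|\bY_j|=n+\ell t$. Fix an $n$-element set $T\subseteq\bY_j$.

First let $|X|=\ell-1$ and put $S=X\cup W_j$. Outside $S\cup T$ there are $m-\ell+1$ elements of $\bX$, $\ell t\ge\ell$ elements of $\bY_j$, and at least $r-k$ whole blocks. Thus
$$N-|S\cup T|\ge m+(r-k)n=nm+m-(3k-1)n\ge(n-t)m.$$
By Lemma \ref{lem:blob}, there is a set $Y_X\subseteq T$ with $|Y_X|\le t$ which satisfies (a).

Now let $|X|=\ell$, and let $U$ be the union of the sets $Y_{X'}$ over the $\ell$ subsets $X'\subset X$ of size $\ell-1$. Then $|U|\le\ell t$, so $|\bY_j\setminus U|\ge n$. Choose any blue vertex of $\cB(X\cup W_j\cup U;\,\bY_j\setminus U)$ as $\phi(X)$. This gives (a), and (b) holds since $Y_X\supseteq U$.

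\medskip
\noindent\textbf{Case 3:} $j>r-k$.
This is Case 2 upside down. Give each $Z\subseteq[N]$ the color of $[N]\setminus Z$, and list the blocks in reverse order. The new coloring is free because Boolean lattices are self-dual, and the sequence of block sizes is unchanged. So Case 2 provides sets $Y'_X\subseteq\bY_j$ for $X\in\cG_{r+1-j}$. The members of $\cG_j$ are the sets $\bX\setminus X$ with $X\in\cG_{r+1-j}$, and we put $Y_{\bX\setminus X}=\bY_j\setminus Y'_X$. Then $\phi(\bX\setminus X)$ is the complement of $X\cup\bY_{j+1}\cup\dots\cup\bY_r\cup Y'_X$, which gives (a). Property (b) is inherited, since inclusion is reversed twice.
\end{proof}

\section{The logarithmic bound}\label{sec:log}

\begin{proof}[Proof of Theorem \ref{thm:log}]
For $m\ge2^{10}$ we have $\frac5{12}\sqrt m\ge2+\log m$. Theorem \ref{thm:sqrt} then gives $R(Q_m,Q_n)\le n(m-\log m)$, which implies the first part.

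For the second part, put $y=(1-\varepsilon)\log m$ and $u=m^{-\varepsilon/2}$. Then \eqref{eq:eps} reads
\begin{equation}\label{eq:yu}
1+\tfrac mn\le y(\varepsilon-u^2).
\end{equation}
Since $u^2>\frac1m$, it follows that
$$1<(1-\varepsilon)\big(\varepsilon-\tfrac1m\big)\log m\le\tfrac14\big(1-\tfrac1m\big)^2\log m.$$
The right-hand side is below $1$ for $m\le20$. So $m\ge21$, and Theorem \ref{thm:sqrt} applies.

The inequality $ex\le e^x$, with $x=\frac y2\ln2$, gives $y\le1.07\cdot2^{y/2}=1.07\,u\sqrt m$. Also, $u(1-u^2)\le\frac2{3\sqrt3}<0.385$. Adding $(1-\varepsilon)y$ to both sides of \eqref{eq:yu}, we obtain
$$(1-\varepsilon)^2\log m+1+\tfrac mn\le y(1-u^2)\le1.07\cdot0.385\sqrt m<\tfrac5{12}\sqrt m.$$
Hence $R(Q_m,Q_n)\le n\big(m+1+\frac mn-\frac5{12}\sqrt m\big)\le n\big(m-(1-\varepsilon)^2\log m\big)$.
\end{proof}

\section{Concluding remarks}

Pairing layers $\ell-1$ and $\ell$ saves $n-\ell t$ ground elements, while our use of Lemma \ref{lem:blob} for $k$ pairs needs $t$ to have order $kn/m$. This is why the argument stops when $k$ has order $\sqrt m$. We have not optimized the constant $\frac5{12}$. Case 3 affects only this constant, and is included so that the second part of Theorem \ref{thm:log} follows for small $m$ as well. Working at both ends of the lattice by symmetry is an idea already used in \cite{LT}.

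Together with \cite{GHM}, we now have
$$\Omega\big((n/\log n)^{3/2}\big)\le R(Q_n,Q_n)\le n^2-\Omega(n^{3/2}).$$
The conjecture of Lu and Thompson \cite{LT} that $R(Q_n,Q_n)=o(n^2)$ remains open.

\begin{thebibliography}{9}

\bibitem{AWa} M. Axenovich and S. Walzer. Boolean lattices: Ramsey properties and embeddings. \textit{Order} 34 (2017), 287--298.

\bibitem{AWi} M. Axenovich and C. Winter. Diagonal poset Ramsey numbers. \textit{Discrete Mathematics} 349 (2026), 114858. We refer to the version arXiv:2402.13423.

\bibitem{GHM} K. Gajdzica, J. Hodor, and P. Micek. Diagonal Boolean Ramsey numbers are superlinear. Preprint, arXiv:2611.37436, 2026.

\bibitem{IW} M.-R. Ivan and B. A. Wessels. A new lower bound for the diagonal poset Ramsey numbers. Preprint, arXiv:2602.16556, 2026.

\bibitem{KT} H. A. Kierstead and W. T. Trotter. A Ramsey theoretic problem for finite ordered sets. \textit{Discrete Mathematics} 63 (1987), 217--223.

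\bibitem{LT} L. Lu and J. C. Thompson. Poset Ramsey numbers for Boolean lattices. \textit{Order} 39 (2022), 171--185.

\bibitem{NR} J. Ne\v{s}et\v{r}il and V. R\"odl. Combinatorial partitions of finite posets and lattices -- Ramsey lattices. \textit{Algebra Universalis} 19 (1984), 106--119.

\end{thebibliography}

\end{document}
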